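# A short proof of ill-posedness for the third order NLS with Raman scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishimoto and Tsutsumi proved nonexistence of solutions and norm inflation in $H^s(\mathbb T)$, $s\ge1$, for the third order nonlinear Schrödinger equation with Raman scattering. We derive both theorems from one elementary doubling inequality for the difference of two $H^1$ solutions. The proof needs no conservation law, no nonlinear normal form and no multilinear Sobolev estimate. It also shows that generic data, in any $H^s$ with $s\ge1$ or in $C^\infty$, have no $H^1$ solution in either time direction. A short addition gives nonexistence without the nonresonance hypothesis.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider

$$
\partial_tu=\alpha_1\partial_x^3u+i\alpha_2\partial_x^2u+N(u),\qquad
N(u)=i\gamma_1|u|^2u+\gamma_2\partial_x(|u|^2u)-i\Gamma u\,\partial_x(|u|^2),\tag{1}
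$$

with real coefficients satisfying

$$
\Gamma>0,\qquad \alpha_1\ne0,\qquad \frac{2\alpha_2}{3\alpha_1}\notin\mathbb Z.\tag{H}
$$

A *solution* on a compact interval $I$ is a function $u\in C(I;H^1(\mathbb T))$ that satisfies (1) in the sense of distributions. This includes every solution of class $C(I;H^s)$, $s\ge1$, in the sense of [1].

### Known results

Under (H), Kishimoto and Tsutsumi [1] proved two main theorems for every $s\ge1$.

- **Nonexistence** [1, Theorem 1.3]. Some datum in $H^s$ has no solution in $C([0,T];H^s)$ and none in $C([-T,0];H^s)$, for any $T>0$.
- **Norm inflation** [1, Theorem 1.7]. The datum of any $H^s$ solution has analytic perturbations, arbitrarily small in $H^s$, for which the solution either fails to exist or becomes arbitrarily large in $H^s$ within any prescribed time.

Their refinements allow solutions in $H^{s_1}$ with $1\le s_1\le s$. They require $s<s_1+1$ for nonexistence and for one-sided inflation around a general solution. For one-sided inflation at zero they require $s<\min\{\frac53s_1+\frac12,\,s_1+\frac32\}$. These restrictions disappear for solutions assumed to exist on both sides of $t=0$. See [1, Theorems 2.1, 2.2, 3.1, 3.2]. They also prove nonexistence for $\alpha_1=0\ne\alpha_2$, using a gauge transformation [1, Proposition 2.9]. A sequel [2] treats Gevrey spaces.

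The method of [1] is to show that the datum of a solution has extra regularity at positive frequencies. Later nonexistence proofs for related periodic equations [3, 4, 5] follow the same plan, at higher regularity. I know of no simpler proof for (1) than that of [1].

### What is new

The main contribution is a simpler proof. It gives the two theorems in the following stronger form.

**Theorem 1 (nonexistence).** *Assume (H). Let $X=H^s(\mathbb T)$ with $s\ge1$, or $X=C^\infty(\mathbb T)$. The data in $X$ that admit a solution on $[0,T]$ or on $[-T,0]$, for some $T>0$, form a meagre subset of $X$. In particular, the data admitting no such solution are dense in $X$.*

**Theorem 2 (norm inflation).** *Assume (H). Let $T,\varepsilon>0$ and $s\ge1$, and let $u^*$ be a solution on $[0,T]$. There is a trigonometric polynomial $\phi$ with $\|\phi\|_{H^s}\le\varepsilon$ such that every solution $v$ on $[0,T]$ with $v(0)=u^*(0)+\phi$, if there is one, satisfies*

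$$
\sup_{0\le t\le T}\|v(t)-u^*(t)\|_{H^1}\ge\varepsilon^{-1}.
$$

Solutions are only required to lie in $H^1$, while $s$ is arbitrary. These statements therefore contain Theorems 1.3, 1.7, 2.1 and 3.1 of [1], with no upper bound on $s-s_1$. Section 5 recovers the additional uniformity in [1, Theorem 3.2] and proves the following extension.

**Theorem 3.** *Assume only that $\Gamma>0$ and $(\alpha_1,\alpha_2)\neq(0,0)$. For every $s\ge1$, some datum in $H^s$ admits no solution on $[0,T]$ and none on $[-T,0]$, for any $T>0$.*

This includes the resonant case $2\alpha_2/(3\alpha_1)\in\mathbb Z$, which is excluded in [1].

Our bad data come from Baire's theorem, whereas those of [1] are explicit. We do not reprove the regularity theorem or the analytic existence theorem of [1]. I have not been able to consult [2], so I claim no priority for the existence of bad $C^\infty$ data.

### Why the proof is simpler

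The proof in [1] uses conservation of mass, the factorization of the cubic resonance function, a renormalization, a decomposition of frequency triples into regions, a normal form reduction, and cubic and quintic estimates in $H^s$. The range $s\ge s_1+1$ in [1, Theorem 3.1] needs a second, finer set of estimates.

We avoid these steps by not trying to gain regularity. The difference of two solutions satisfies a linear equation, whose coefficients we freeze at $t=0$. Any error that is $o(1)$ as $t\to0$ is acceptable, so crude $H^1$ bounds suffice. We find that a high-frequency perturbation grows by a factor of at least $2^p$ whenever the time doubles, where $p$ is arbitrary. The index $s$ enters only at the end, through the choice $p=s+1$. Dispersion is used once, in an integration by parts for a single Fourier coefficient.

The source of the growth, a Cauchy–Riemann term hidden in the Raman term, was identified in [1]. Freezing coefficients is classical in the study of Hadamard instability; see [6] for background. The dyadic iteration is of a kind familiar from elliptic regularity theory. Passing from instability to nonexistence by Baire's theorem is also a known device, used for example in [7].

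## 2. Notation

Write $f=\sum_{n\in\mathbb Z}f_ne^{inx}$ and $\langle n\rangle=1+|n|$, and put

$$
\|f\|_{L^2}^2=\sum_n|f_n|^2,\qquad \|f\|_{H^s}^2=\sum_n\langle n\rangle^{2s}|f_n|^2,\qquad \|f\|_A=\sum_n|f_n|.
$$

The Cauchy–Schwarz inequality and the formula $(fg)_n=\sum_jf_jg_{n-j}$ give

$$
\|f\|_{L^\infty}\le\|f\|_A\le2\|f\|_{H^1},\qquad \|fg\|_A\le\|f\|_A\|g\|_A,\qquad |(fg)_n|\le\|f\|_A\sup_l|g_l|.\tag{2}
$$

If $u$ is a solution, then $N(u)$ is continuous in time with values in $L^2$. Hence each Fourier coefficient $u_n$ is $C^1$, and

$$
u_n'+i\omega_nu_n=N(u)_n,\qquad \omega_n=\alpha_1n^3+\alpha_2n^2.\tag{3}
$$

## 3. The instability

**Proposition 4.** *Assume (H). Let $u$ be a solution on $[0,T]$ with $u(0)\ne0$, and let $M,p>0$. For every sufficiently large integer $k$, there is no solution $v$ on $[0,T]$ with*

$$
\sup_{0\le t\le T}\|v(t)\|_{H^1}\le M\qquad\text{and}\qquad \|v(0)-u(0)-k^{-p}e^{ikx}\|_{H^1}\le k^{-p}.
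$$

*Proof.* Suppose that $v$ is such a solution, with $k\ge1$. Put

$$
w=v-u,\qquad \mu=\Gamma\|u(0)\|_{L^2}^2>0,\qquad D(t)=\sup_{0\le\tau\le t}\ \sup_{n}\ \langle n\rangle|w_n(\tau)|.
$$

Constants $C$ depend only on the equation and on $u,T,M,p$. The symbol $o(1)$ denotes a quantity bounded in modulus by a function of $t$ that has the same dependence and tends to $0$ as $t\to0$. Thus all bounds are uniform in $k$, $v$, $n$ and $\tau$.

The hypotheses give $D(T)\le C$ and

$$
D(0)\ge\langle k\rangle|w_k(0)|\ge k^{1-p},\qquad \langle n\rangle|w_n(0)|\le k^{-p}\le \frac{D(0)}k\quad(n\ne k).\tag{4}
$$

We shall prove the **doubling inequality**

$$
D(t)\le\big(e^{-p}+o(1)\big)\,D(2t)\qquad\text{for}\quad t_*\le t\le \frac T2,\quad\text{where } t_*=\frac p{\mu k}.\tag{5}
$$

This implies the proposition. Indeed, since $e^{-p}<2^{-p}$, there is $t_0\in(0,T/2]$, independent of $k$ and $v$, such that $D(t)\le2^{-p}D(2t)$ for $t_*\le t\le t_0$. For large $k$ we have $t_*\le t_0$. Choose the integer $m$ with $t_0<2^mt_*\le2t_0$. Then

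$$
k^{1-p}\le D(t_*)\le2^{-mp}D(2^mt_*)\le (t_*/t_0)^pD(T)\le Ck^{-p},
$$

which is false for large $k$.

To prove (5), fix $t\in[t_*,T/2]$ and write $D=D(2t)$. Note that $1/k\le Ct$. All functions below are considered on the time interval $[0,2t]$.

**Step 1. Crude bounds.** By (3), $w_n'+i\omega_nw_n=G_n$, where

$$
G=N(v)-N(u)=a\,\partial_xw+b\,\partial_x\bar w+r,\qquad a=(2\gamma_2-i\Gamma)|u|^2,\qquad b=(\gamma_2-i\Gamma)u^2,
$$

$$
r=(2\gamma_2-i\Gamma)(|v|^2-|u|^2)\partial_xv+(\gamma_2-i\Gamma)(v^2-u^2)\partial_x\bar v+i\gamma_1(|v|^2v-|u|^2u).
$$

Pointwise, $|r|\le C(1+|\partial_xv|)|w|$. By Cauchy–Schwarz, $|r_n|\le C\|w\|_{L^2}\le CD$. Together with (2), this gives

$$
|G_n|\le CD\qquad\text{for all }n.\tag{6}
$$

For every $n$ we have $|w_n(0)|\le D/k\le CtD$: use (4) if $n\neq k$, and the definition of $D$ if $n=k$. Since $\omega_n$ is real, (6) then gives $|w_n|\le CtD$. Hence

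$$
|w_n|\le CD\min\{t,\langle n\rangle^{-1}\},\qquad\text{and so}\qquad \|w\|_{L^2}\le C\sqrt t\,D.
$$

It follows that $r_n=o(1)D$ for all $n$, and that $\langle n\rangle|w_n|=o(1)D$ for $|n|\le t^{-1/2}$.

It remains to bound $\langle n\rangle|w_n(\tau)|$ when $|n|>t^{-1/2}$ and $0\le\tau\le t$. Fix such $n$ and $\tau$.

**Step 2. Freeze the coefficients.** By (2), $a$ and $b$ are continuous in time for the norm $\|\cdot\|_A$. Replacing them by $a(0)$ and $b(0)$ therefore changes $G_n$ by $o(1)D$. From now on, $a_j$ and $b_j$ denote the Fourier coefficients of $a(0)$ and $b(0)$. We obtain

$$
w_n'-zw_n=\sum_{j\ne0}ia_j(n-j)\,w_{n-j}+\sum_jib_j(n-j)\,\overline{w_{j-n}}+o(1)D,\qquad z=-i\omega_n+ina_0.\tag{7}
$$

Both series converge uniformly in time. Since $a_0=(2\gamma_2-i\Gamma)\|u(0)\|_{L^2}^2$, we have $\operatorname{Re}z=\mu n$.

**Step 3. Integrate from the appropriate endpoint.** Let $E(\theta)=e^{-z(\theta-\tau)}$, so that $|E(\theta)|=e^{-\mu n(\theta-\tau)}$. Choose a time $\sigma$ as follows.

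- If $\mu nt\ge p$, take $\sigma=2t$. Then $|E|\le1$ on $[\tau,\sigma]$, and $\langle n\rangle|E(\sigma)w_n(\sigma)|\le e^{-p}D$.
- If $\mu nt<p$, take $\sigma=0$. Then $|E|\le e^p$ on $[\sigma,\tau]$. Moreover $n\ne k$, because $\mu kt\ge p$. So (4) gives $\langle n\rangle|E(\sigma)w_n(\sigma)|\le e^pD/k=o(1)D$.

In both cases, on the interval $I$ between $\sigma$ and $\tau$,

$$
|E|\le e^p,\qquad \langle n\rangle\int_I|E|\,d\theta\le\frac{\langle n\rangle e^p}{\mu|n|}\le K:=\frac{2e^p}\mu.\tag{8}
$$

Multiply (7) by $E$ and integrate over $I$. Since $E\,(w_n'-zw_n)=(Ew_n)'$ and $E(\tau)=1$, we get

$$
\langle n\rangle|w_n(\tau)|\le\big(e^{-p}+o(1)\big)D+\sum_{j\ne0}|a_j|X_j+\sum_j|b_j|Y_j,\tag{9}
$$

where

$$
X_j=\langle n\rangle\Big|\int_IE\,(n-j)\,w_{n-j}\,d\theta\Big|,\qquad Y_j=\langle n\rangle\Big|\int_IE\,(n-j)\,\overline{w_{j-n}}\,d\theta\Big|.
$$

By (8) and the definition of $D$,

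$$
X_j,\ Y_j\le KD.\tag{10}
$$

**Step 4. The other modes average out.** Fix $j$, and suppose that $|n|\ge|j|$. The equation for $w_l$ says that

$$
(z+i\omega_l)\,Ew_l=EG_l-(Ew_l)',\qquad (z-i\omega_l)\,E\overline{w_l}=E\overline{G_l}-(E\overline{w_l})'.
$$

Take $l=n-j$ in the first identity and $l=j-n$ in the second. Multiply by $l$ and integrate over $I$. Since $|lw_l|\le D$ and $|l|\le2|n|$, the resulting right sides have modulus at most $CD$, by (6) and (8). Therefore

$$
|z+i\omega_{n-j}|\,X_j\le C|n|D,\qquad |z-i\omega_{j-n}|\,Y_j\le C|n|D.
$$

As $|n|\to\infty$ with $j$ fixed,

$$
z+i\omega_{n-j}=-3i\alpha_1j\,n^2+O(|n|),\qquad z-i\omega_{j-n}=-i(3\alpha_1j+2\alpha_2)\,n^2+O(|n|).\tag{11}
$$

By (H), the first leading coefficient is nonzero for $j\ne0$, and the second is nonzero for every $j$. So each $X_j$ and $Y_j$ occurring in (9) is at most $C_jD/|n|$ once $|n|$ exceeds a threshold depending on $j$. By (10), after enlarging $C_j$, this bound holds below the threshold too.

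Since $|n|>t^{-1/2}$, the two sums in (9) are together at most

$$
D\sum_j\big(|a_j|+|b_j|\big)\min\{K,\,C_j\sqrt t\}.
$$

This is $o(1)D$ by dominated convergence. Thus (5) holds, and the proposition is proved. ∎

## 4. Proofs of the main theorems

**Proof of Theorem 1.** For an integer $M\ge1$, let $S_M$ be the set of nonzero data in $X$ that admit a solution on $[0,1/M]$ bounded by $M$ in $H^1$. We show that $S_M$ is nowhere dense.

Let $U\subset X$ be an open set containing a point $f\in S_M$. It contains a set $\{g\in X:\|g-f\|_{H^s}<\delta\}$ with $\delta>0$. (If $X=C^\infty$, this holds for some $s\ge1$ depending on $U$.) Put $p=s+1$. For large $k$ we have $f+k^{-p}e^{ikx}\in U$, so

$$
\{g\in U:\ \|g-f-k^{-p}e^{ikx}\|_{H^1}<k^{-p}\}
$$

is a nonempty open subset of $U$. By Proposition 4, it is disjoint from $S_M$ for large $k$. Hence $S_M$ is nowhere dense.

Every datum with a forward solution lies in the meagre set $\{0\}\cup\bigcup_MS_M$. If $u$ is a backward solution, then $\overline{u(-t,x)}$ is a forward solution of (1) with $(\alpha_1,\gamma_2)$ replaced by $(-\alpha_1,-\gamma_2)$. This change preserves (H), and conjugation is a homeomorphism of $X$. So the data with a backward solution also form a meagre set. Density of the remaining data follows from Baire's theorem. ∎

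**Proof of Theorem 2.** Put $p=s+1$ and $M=\varepsilon^{-1}+\sup_{[0,T]}\|u^*\|_{H^1}$. If $u^*(0)\ne0$, let $c=0$ and $u=u^*$. If $u^*(0)=0$, let $c=\varepsilon/2$ and $u=ce^{i\gamma_1c^2t}$. In both cases $u$ is a solution with $u(0)=u^*(0)+c\ne0$.

Take $\phi=c+k^{-p}e^{ikx}$ with $k$ large. Then $\|\phi\|_{H^s}\le\varepsilon$. By Proposition 4, every solution $v$ on $[0,T]$ with $v(0)=u^*(0)+\phi$ has $\sup\|v\|_{H^1}>M$. Hence $\sup\|v-u^*\|_{H^1}>\varepsilon^{-1}$. ∎

The time reversal above gives Theorem 2 for negative times as well.

## 5. Two complements

Neither is needed for Theorems 1 and 2.

### Removing the nonresonance condition

**Proof of Theorem 3.** The conditions on $\alpha_1,\alpha_2$ were used only to ensure that the leading coefficients in (11) are nonzero. For $f\in H^1\setminus\{0\}$, form $\mu,a_j,b_j$ as above with $f$ in place of $u(0)$, and set

$$
\rho(f)=\frac1\mu\Big(\sum_{j\ne0,\ \alpha_1j=0}|a_j|+\sum_{3\alpha_1j+2\alpha_2=0}|b_j|\Big).
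$$

Estimate these exceptional terms of (9) by (10), and all other terms as before. Then (5) holds with $e^{-p}$ replaced by $e^{-p}+2e^p\rho(u(0))$. So the conclusion of Proposition 4 holds whenever $u(0)$ belongs to

$$
V_p=\{f\in H^1\setminus\{0\}:\ e^{-p}+2e^p\rho(f)<2^{-p}\}.
$$

By (2), $\rho$ is continuous, so $V_p$ is open. To see that it is nonempty, choose $\ell\in\mathbb Z$ with $3\alpha_1\ell+\alpha_2\ne0$. For $f=e^{i\ell x}$, only $a_0$ and $b_{2\ell}$ are nonzero, so $\rho(f)=0$. Also, $\rho$ is unchanged by the time reversal $(f,\alpha_1,\gamma_2)\mapsto(\bar f,-\alpha_1,-\gamma_2)$.

The proof of Theorem 1 now applies inside the nonempty open subset $V_{s+1}\cap H^s$ of $H^s$. The data there that admit a solution in either direction form a meagre set, and Baire's theorem finishes the proof. ∎

The assumption $(\alpha_1,\alpha_2)\ne(0,0)$ cannot be dropped. If $\alpha_1=\alpha_2=\gamma_2=0$, every $f\in H^2$ has the solution $f\exp\big(it(\gamma_1|f|^2-\Gamma\partial_x|f|^2)\big)$.

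### A perturbation independent of the reference solution

In Proposition 4, suppose also that $\sup\|u\|_{H^1}\le M$ and $\|u(0)\|_{L^2}\ge1/M$. Then the threshold for $k$ can be chosen independently of $u$.

Indeed, beyond these bounds the proof used only two properties of $u$: the tails of $\sum_j(|a_j|+|b_j|)$ tend to zero, and $\|u(t)-u(0)\|_A\to0$ as $t\to0$. Both hold uniformly. This is because $a(0)$ and $b(0)$ are bounded in $H^1$, while (3) and Cauchy–Schwarz give

$$
|u_j'|\le C\langle j\rangle^3,\qquad \sum_{|j|>J}|f_j|\le2J^{-1/2}\|f\|_{H^1},
$$

with $C$ depending only on $M$ and the equation.

Consequently, given $s,T,\varepsilon$, a single $\phi$ works in Theorem 2 for all $u^*$ such that $\sup\|u^*\|_{H^1}\le\varepsilon^{-1}$ and either $\|u^*(0)\|_{L^2}\ge\varepsilon$ or $u^*(0)=0$. Take $p=s+1$, $M=2/\varepsilon$ and

$$
\phi=k^{-p}e^{ikx}+l^{-p}e^{ilx},
$$

choosing first $k$ large and then $l$ much larger. In the first case, apply Proposition 4 to $u^*$ at frequency $k$; the second term of $\phi$ has $H^1$ norm at most $k^{-p}$. In the second case, apply it at frequency $l$ to the plane wave solution

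$$
k^{-p}\exp\big(ikx-i\omega_kt+i(\gamma_1+\gamma_2k)k^{-2p}t\big).
$$

This gives [1, Theorem 3.2] for all $s\ge s_1\ge1$, with solutions needed on only one side of $t=0$.
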